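\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\hP{\hat{\mathbf{P}}}
\def\hE{\hat{\mathbf{E}}}
\def\tP{\tilde{\mathbf{P}}}
\def\tE{\tilde{\mathbf{E}}}
\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\GG{\mathbb{G}}
\def\fp{\mathfrak{p}}
\def\fe{\mathfrak{e}}
\def\fh{\mathfrak{h}}
\def\sw{\mathsf{w}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\tS{\tilde S}
\def\oP{o_{\mathrm P}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Av{\operatorname{Av}}

\begin{document}
\title[Transient random walks on a strip]{Limit theorems for random walks on a strip without uniform ellipticity or non-arithmeticity}
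\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the quenched and annealed asymptotics of the occupation and hitting times of a transient random walk in random environment on a strip, for every Kesten exponent $0<s\le2$. The environment may be Gibbsian. Uniform ellipticity is replaced by the moment condition of Kesten, Kozlov and Spitzer, and no non-arithmeticity is assumed. For $s=2$ the limits are Gaussian. For $s<2$ the annealed limit is stable, except possibly when the exponents of all periodic environments lie in one lattice; in that case semistable limits exist along subsequences. For i.i.d.\ walks with bounded jumps we describe the exceptional environments explicitly. We also obtain the limit laws for Dirichlet environments with bounded jumps when finite traps are not dominant.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to describe a transient random walk in random environment (RWRE) on a strip over the whole range $0<s\le2$ in which it is not diffusive. Dolgopyat and Goldsheid \cite{DG2} proved that the time spent in a long box is asymptotically a combination of independent exponential variables whose coefficients form a Poisson process. They made four assumptions: independence of the layers, uniform ellipticity, non-arithmeticity of a one-layer exponent, and $s<2$. We relax the first two, drop the third, and include $s=2$ (Theorems \ref{ThTraps}--\ref{ThAnn}). For walks with bounded jumps we then determine exactly which environments are arithmetic (Theorem \ref{ThJumps}) and treat Dirichlet environments (Theorem \ref{ThDir}).

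\smallskip\noindent\textbf{The model.}
The strip $\Z\times\{1,\dots,m\}$ is the union of the layers $L_n=\{n\}\times\{1,\dots,m\}$. An environment $\omega$ is a sequence of triples $g_n=(P_n,Q_n,R_n)$ of non-negative $m\times m$ matrices whose sum is stochastic. The walk $X$ jumps from $(n,i)$ to $(n+1,j)$, $(n-1,j)$, $(n,j)$ with probabilities $P_n(i,j)$, $Q_n(i,j)$, $R_n(i,j)$. We write $\bP$ for the law of $\omega$, $\Prob_\omega$ for the quenched law of $X$, and $\mathrm P$ for the annealed law. The walk starts at a fixed site of $L_0$. \emph{We always assume that it is almost surely transient to the right.}

Let $\zeta_n(i,j)$ be the probability that the walk started at $(n,i)$ first enters $L_{n+1}$ at $(n+1,j)$, and put $A_n=(I-R_n-Q_n\zeta_{n-1})^{-1}Q_n$. Thus $(A_n\cdots A_k)(i,j)$ is the expected number of steps from $L_k$ to $(k-1,j)$ made before hitting $L_{n+1}$, starting from $(n,i)$. Set
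\[
r(\alpha)=\limsup_{n\to\infty}\big(\bE\|A_n\cdots A_1\|^\alpha\big)^{1/n},\qquad
U_n=\sup_\psi\|(I-R_n-Q_n\psi)^{-1}\|\in[1,\infty],
\]
where $\psi$ runs over stochastic matrices and $\|\cdot\|$ is the maximal absolute row sum. Our conditions are the following.
\begin{itemize}
\item[(G)] The sequence $(g_n)$ is stationary. Given $(g_n)_{n<0}$, the triple $g_0$ has law $e^{\Phi(g_0,g_{-1},\dots)}\fp(dg_0)$. Here $\fp$ is a fixed probability measure, the law has mass one for all $g_{-1},g_{-2},\dots$ in the support of $\fp$, and for some $\theta<1$
\[
|\Phi(g_0,g_{-1},\dots)-\Phi(g'_0,g'_{-1},\dots)|\le C\sum_{k\ge0}\theta^k\|g_{-k}-g'_{-k}\|.
\]
\item[(E)] For some $\ell\ge2$, almost surely any two sites of $L_1\cup\dots\cup L_\ell$ are joined in both directions by paths of positive probability inside this box.
\item[(M)] For some $s\in(0,2]$ we have $r(s)=1$ and $\bE\,U_0^s\ln U_0<\infty$.
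\end{itemize}

\begin{remarks}
1. Condition (G) covers all i.i.d.\ environments, finite Markov chains with positive transition probabilities, and H\"older Gibbs measures on finite full shifts.

2. Condition (E) imposes no lower bound on any probability. Under the uniform ellipticity assumed in \cite{DG2}, it holds with $\ell=2$ and $U_0$ is bounded.

3. For the simple walk on $\Z$ we have $U_0=1/p_0=1+A_0$, so (M) is exactly the moment condition of \cite{KKS}. Without the logarithmic moment the relevant tails need not be of order $t^{-s}$, see \cite{Ke1}.
\end{remarks}

Our object of study is the occupation time
\[
T_N=\#\{t\ge0:\ X_t\in L_0\cup\dots\cup L_{N-1}\}.
\]
It differs from the hitting time of $L_N$ by at most the time spent left of $L_0$ plus the time spent left of $L_N$ after hitting $L_N$. By stationarity this is stochastically bounded, so all our limit theorems also hold for hitting times.

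\smallskip\noindent\textbf{Comments on earlier work.}
For the simple walk in an i.i.d.\ non-arithmetic environment, the annealed limit laws are due to Kesten, Kozlov and Spitzer \cite{KKS}. The quenched description was found in \cite{DG1,ESTZ,PS}, and \cite{DG1} includes $s=2$. Annealed laws were extended to a class of uniformly elliptic Markov environments in \cite{MRZ}, and to walks whose jumps to the right have length one in \cite{HW}. The strip model was introduced in \cite{BG1}, and its diffusive regime is treated in \cite{G,R}. For $s<2$ the strongest result on a strip that we know of is that of \cite{DG2}; see the survey \cite{DG3}, which leaves out $s=2$. Theorem \ref{ThJumps} has a counterpart for recurrent walks in \cite{BG2}.

We borrow several ideas. The picture of Poissonian traps with exponential holding times, and the use of big and small blocks, come from \cite{DG1,DG2}. The tail estimate follows Goldie's implicit renewal method \cite{Go}. The renewal theorem is a variant of Kesten's \cite{K}, proved by a Choquet--Deny argument. The passage from long blocks to blocks of fixed length is in the spirit of \cite{BJMW}. What lets us dispense with uniform ellipticity is a cutting of the strip into random pieces whose transfer coefficients are unbounded but have bounded distortion.

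\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{ScRev} recalls the necessary background. Section \ref{ScOcc} describes the cutting and the expected occupation times. The main results are stated in Section \ref{ScMain} and proved in Sections \ref{ScTraps}--\ref{ScTail}. Section \ref{ScExt} treats bounded jumps, Dirichlet environments and two arithmetic examples. The renewal theorem is proved in the appendix.

\smallskip\noindent\textbf{Conventions.}
The constants $C,c>0$ and $\theta\in(0,1)$ are non-random and may change from line to line. We write $a\asymp b$ if $b/C\le a\le Cb$. For a set $F$ of sites, $f(F)=\sum_{z\in F}f(z)$. The notation $\oP(a_N)$ means a term whose ratio to $a_N$ tends to $0$ in probability.

\section{Review of related results}\label{ScRev}
\subsection{Periodic environments and arithmeticity}
A \emph{string} is a finite sequence $\sw=(g_1,\dots,g_n)$ of triples. We only use triples whose pattern of zero entries has positive $\fp$-measure. By (G), the property in (E) then holds for every sequence of triples.

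Let $t^+(\sw)$ be the largest probability, over starting sites in the first layer, of leaving $\sw$ to the right. Define $t^-(\sw)$ symmetrically, and put $\Pi(\sw)=t^-(\sw)/t^+(\sw)$.

Repeat $\sw$ periodically. The position modulo the period is a finite irreducible chain. Weight its steps to the right by $e^{v/n}$ and its steps to the left by $e^{-v/n}$. The logarithm of the Perron root is strictly convex in $v$, tends to $+\infty$ at both ends, and vanishes at $0$. Let $\lambda(\sw)$ be its other zero, with $\lambda(\sw)=0$ if the zero is double. The periodic environment has a harmonic function $f$ with
\begin{equation}\label{Floquet}
\begin{aligned}
&f>0,\quad f(k+n,i)=e^{\lambda(\sw)}f(k,i) &&\text{if }\lambda(\sw)\ne0,\\
&f(k+n,i)=f(k,i)+1 &&\text{if }\lambda(\sw)=0.
\end{aligned}
\end{equation}
Optional stopping, as in the gambler's ruin problem, gives
\begin{equation}\label{Ruin}
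\ln\Pi(\sw^k)=k\lambda(\sw)+O(1)\qquad(k\to\infty).
\end{equation}
The function $\lambda$ is continuous and invariant under cyclic shifts, and $\lambda(\sw^k)=k\lambda(\sw)$.

\begin{definition}
The environment is \emph{arithmetic} if there is $h>0$ such that, for every $n$, $\lambda(g_1,\dots,g_n)\in h\Z$ almost surely.
\end{definition}

The condition in \cite{DG2} is that the one-layer exponent $\lambda(g_0)$ has a non-arithmetic law. It implies non-arithmeticity in our sense. The proof there uses it to exclude shifted lattices $a+h\Z$ as well, which rules out every environment with only two types of layers.

\subsection{Two tools}
The first is Birkhoff's theorem (see \cite{Li}). A linear map which sends a cone into a subset of finite Hilbert diameter contracts the Hilbert metric, by a factor depending only on that diameter. Call a non-zero non-negative matrix \emph{$\eps_0$-regular} if each entry is at least $\eps_0$ times any other entry of its column. By Birkhoff's theorem, the entries of a product of $q\ge1$ such matrices have the form
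\begin{equation}\label{Birk}
a(y)\,b(z)\,e^{O(\theta^q)},\qquad a>0,\quad b\ge0,
\end{equation}
with constants depending only on $\eps_0$.

The second is the forest formula (see \cite{PT}). For a finite absorbing chain, each value of the Green function and each absorption probability is a ratio of two sums of products of off-diagonal transition probabilities. Each product has at most one factor from each row. Hence:
\begin{itemize}
\item[(F)] If the entries of each row $y$ are multiplied by factors in $[e^{-\eta_y},e^{\eta_y}]$, these quantities change by a factor of at most $\exp(2\sum_y\eta_y)$.
\end{itemize}

\section{Occupation times}\label{ScOcc}
\subsection{Cutting the strip}
Fix a small $\eps>0$, to be chosen in Lemma \ref{LmMom}. A triple is \emph{good} if all its non-zero entries exceed $\eps$. A \emph{cell} consists of the layers $i\ell,\dots,i\ell+\ell-1$, and it is good if all its triples are. A point $n\in2\ell\Z$ is a \emph{cut} if the cell ending with $L_{n-1}$ and the cell beginning with $L_n$ are both good.

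The cuts divide the environment into strings $B_k$, $k\in\Z$, which we call \emph{letters}. Each letter begins and ends with a good cell. A \emph{word} is a finite sequence of letters. We also write $B_k$ for the set of sites of the letter, $|B_k|$ for its number of layers, and $\Lambda_k,\Lambda_k'$ for its first and last layers.

Put $\eps_0=\eps^{m\ell}$. By (E), the walk started in a good cell reaches any given site of the cell before leaving it with probability at least $\eps_0$. The same bound holds for leaving through a given side. In particular we have the Harnack inequality
\begin{equation}\label{Harnack}
f(y)\ge\eps_0f(y')\quad\text{for $y,y'$ in a good cell on which $f\ge0$ is superharmonic.}
\end{equation}

A \emph{past} is a sequence of letters $x=(\dots,B_{-2},B_{-1})$ which the walk leaves almost surely. By (E), this property survives adding, removing or changing finitely many letters. We write $xW$ for $x$ followed by the word $W$.

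The \emph{type} of a triple records its zero pattern and whether it is good. If two words have the same sequence of types, let $d(W,W')$ be the sum of $|\ln p-\ln p'|$ over all pairs of corresponding non-zero entries. Otherwise put $d(W,W')=\infty$. For pasts put
\[
d(x,x')=\inf_{q\ge0}\big(\theta_*^q+d(B_{-q}\cdots B_{-1},B'_{-q}\cdots B'_{-1})\big)\le1,
\]
where $\theta_*<1$ is fixed sufficiently close to $1$.

\subsection{Green functions}\label{SSGreen}
This subsection is deterministic and applies to any past followed by letters. It does not require the layers to have equal sizes, only bounded sizes.

Let $\tau_j$ be the first time the walk is in $\bigcup_{k\ge j}B_k$. Let $G_j(y,z)$ be the expected number of visits to $z$ before $\tau_j$, starting from $y$, and let $G=G_\infty$.

\begin{lemma}\label{LmLoss}
(a) Let $q\ge1$ and let the walk start left of $B_{j-q}$. Up to a factor $e^{O(\theta^q)}$, the law of $X_{\tau_j}$ equals a law depending only on $B_{j-q},\dots,B_{j-1}$. In particular it has a limit $\pi_j$ as the starting site tends to $-\infty$.

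(b) Let $D,D'$ be non-zero non-negative combinations of the functions $G_j(y,\cdot)$, $y\in\Lambda'_{j-1}$. Then $D(z)/D'(z)$ has a positive limit as $z\to-\infty$. For $z\in B_k$, $k<j$, it equals this limit times $e^{O(\theta^{j-k})}$.
\end{lemma}
\begin{proof}
(a) Let $W=B_{j-q}\cdots B_{j-1}$. For $y\in\Lambda_{j-q}$ and $z\in\Lambda_j$, let $E(y,z)$ be the probability that the walk from $y$ first leaves $W$ at $z$. Splitting at $\tau_{j-q+1},\dots,\tau_{j-1}$ writes $E$ as a product of $q$ matrices. They are $\eps_0$-regular by \eqref{Harnack}. Splitting at the last entrance to $W$ before $\tau_j$ shows that the law of $X_{\tau_j}$ is a non-negative combination of the rows of $E$. Apply \eqref{Birk} and normalize.

(b) Consider $G_j(y,z)$ for $y\in\Lambda'_{j-1}$ and $z$ in or left of $B_k$. Split at the hitting times of $\Lambda'_{j-2},\dots,\Lambda'_k$. This gives a product of $j-k$ matrices, again $\eps_0$-regular by \eqref{Harnack}. By \eqref{Birk}, $D/D'$ is constant up to a factor $e^{O(\theta^{j-k})}$ on this set of $z$.
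\end{proof}

Let $y_j$ be the first site of $\Lambda'_{j-1}$ and put
\[
H_j(z)=G_j(y_j,z),\qquad D_j(z)=\sum_y\pi_j(y)G_{j+1}(y,z).
\]
For $i\le j$, both functions are, left of $B_i$, combinations of the $G_i(y,\cdot)$ with $y\in\Lambda'_{i-1}$. Lemma \ref{LmLoss}(b) therefore allows us to define
\[
e^{V_j}=\lim_{z\to-\infty}\frac{H_j(z)}{H_0(z)},\qquad
c_j=\lim_{z\to-\infty}\frac{D_j(z)}{H_j(z)},\qquad
w_i=\sum_{j\ge i}e^{V_j-V_i}c_j .
\]
Both $V_{j+1}-V_j$ and $c_j$ are fixed functions of $(\dots,B_{j-1},B_j)$. For a word $W$ of $n$ letters, $V(x;W)$ denotes the value of $V_n$ in $xW$.

For a letter $B$ with first layer $\Lambda$, let $e(y)$ be the mean exit time from $B$, and put
\[
\fe(B)=\max_Be+\frac{\max_\Lambda e}{t^+(B)},\qquad Z_k=2^{|B_k|}\fe(B_k).
\]

\begin{lemma}\label{LmGreen}
(a) For $W=B_i\cdots B_{j-1}$, both $e^{V_j-V_i}$ and the norm of the product of the $A_n$ over $W$ are $\asymp\Pi(W)$. Also $c_j\asymp1/t^+(B_j)$ and $\max_yG_{j+1}(y,B_j)\asymp\fe(B_j)$. In particular $c_j\ge1/C$ and $e^{V_{j+1}-V_j}+c_j\le C\fe(B_j)$.

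(b) If $q\ge1$ and $y,z$ lie in or left of $B_{i-q}$, then
\begin{equation}\label{Key}
G(y,z)=G_i(y,z)+H_i(z)\,w_i\,e^{O(\theta^q)}.
\end{equation}
If $z$ is left of $B_i$ and $y$ is arbitrary, then $G(y,z)\le G_i(y,z)+CH_i(z)w_i$.
\end{lemma}
\begin{proof}
(a) By \eqref{Harnack}, an entrance to $W$ from the left ends on the right with probability $\asymp t^+(W)$. It ends on the left with probability at least $\eps_0$. Consider the expected number of steps from $\Lambda_i$ to $\Lambda'_{i-1}$ before $\tau_j$. It is $\asymp1/t^+(W)$ for a start in $\Lambda_i$, it is $\asymp\Pi(W)$ for a start in $\Lambda'_{j-1}$, and it is at most $C/t^+(W)$ for any start.

Each such step contributes $\asymp H_i(z)$ visits to a site $z$ left of $B_i$. When $W$ is a single letter, each entrance lasts $\asymp\max_\Lambda e$ on average. This proves (a). It also shows that $G_{j+1}(y,z)\le Cc_jH_j(z)$ for $y\in B_j$ and $z$ left of $B_j$.

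(b) Let $j\ge i$. By Lemma \ref{LmLoss}(a), or by \eqref{Harnack} if $q=1$, the expected number of visits to $z$ during $[\tau_j,\tau_{j+1})$ is $D_j(z)e^{O(\theta^q)}$. By Lemma \ref{LmLoss}(b) this equals $c_je^{V_j-V_i}H_i(z)e^{O(\theta^q)}$. Sum over $j$. If $y$ is not left of $B_i$, bound the first non-zero term by the last inequality in the proof of (a).
\end{proof}

\begin{lemma}\label{LmCont}
(a) Suppose two environments agree from $B_{i-q}$ on, where $q\ge1$. Then $\pi_i$, the laws of $X_{\tau_j}$ for a start at $y$, and $G_j(y,z)$ ($j\le\infty$) agree up to a factor $e^{O(\theta^q)}$, for all $y,z$ in or right of $B_i$.

(b) Let $W,W'$ be words of $n$ letters. The values of $V_n$ in $xW$ and in $x'W'$ differ by at most $C(d(x,x')+d(W,W'))$. The same holds for $\ln c_{n-1}$.
\end{lemma}
\begin{proof}
(a) Watch the walk only on $B_i\cup\dots\cup B_{j-1}$ and absorb it in $\Lambda_j$. The environment left of $B_i$ affects only the rows indexed by $\Lambda_i$, through the laws of $X_{\tau_i}$ for starts in $\Lambda'_{i-1}$. Split these laws according to whether the walk goes left of $B_{i-q}$. By Lemma \ref{LmLoss}(a) they agree up to $e^{O(\theta^q)}$, and so does $\pi_i$. Apply (F).

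(b) By (F), changing finitely many letters changes $\ln(H_n(z)/H_0(z))$ and $\ln(D_{n-1}(z)/H_{n-1}(z))$ by at most $C$ times the distance between the old and new letters, uniformly in $z$. It remains to obtain the bound $C\theta_*^q$ when $W=W'$ and $x,x'$ have the same last $q$ letters.

For $q<4$ use Lemma \ref{LmGreen}(a). Otherwise take $z\in B_{-\lfloor q/2\rfloor}$. By Lemma \ref{LmLoss}, at the cost $O(\theta^{q/2})$ we may evaluate the two ratios at $z$ and replace $\pi_{n-1}$ by the law of $X_{\tau_{n-1}}$ for a start at $z$. Now apply (a).
\end{proof}

\begin{lemma}\label{LmPer}
(a) $|V(x;W)-\lambda(W)|\le C\limsup_{i\to\infty}d(x,xW^i)$.

(b) If the words $W,W'$ end with the same $q$ letters, then $\lambda(WW')=\lambda(W)+\lambda(W')+O(\theta_*^q)$.
\end{lemma}
\begin{proof}
By \eqref{Ruin} and Lemma \ref{LmGreen}(a), $\frac1n\sum_{i<n}V(xW^i;W)\to\lambda(W)$. So (a) follows from Lemma \ref{LmCont}(b). For (b), take $x$ ending with the common $q$ letters and apply (a) to each term of $V(x;WW')=V(x;W)+V(xW;W')$.
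\end{proof}

\subsection{The law of the letters}
Let $\hP$ be $\bP$ conditioned on $0$ being a cut, with $B_0$ beginning at $L_0$. Under $\hP$ the sequence $(B_k)$ is stationary. Let $\bP_x$ be the law of $(B_k)_{k\ge0}$ given the past $x$. It is the law provided by (G), conditioned on the first cell being good. Under $\bP_x$ the sequence $x_n=xB_0\cdots B_{n-1}$ is a Markov chain. Multiplying the densities in (G) gives
\begin{equation}\label{Dist}
\bP_x\le e^{Cd(x,x')}\bP_{x'},\qquad\text{in particular}\quad\bP_x\asymp\hP\ \text{ on }(B_k)_{k\ge0}.
\end{equation}

We discard the null set of triples which are not in the support of the restriction of $\fp$ to their own type. Then, for every word $W$ of $q$ letters and every $\eta>0$,
\begin{equation}\label{Supp}
\inf_x\bP_x\big(d(B_0\cdots B_{q-1},W)<\eta\big)>0 .
\end{equation}
Let $\GG$ be the closed subgroup of $\R$ generated by the numbers $\lambda(W)$, $W$ a word.

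\begin{lemma}\label{LmGroup}
If the environment is not arithmetic, then $\GG=\R$.
\end{lemma}
\begin{proof}
Let $\sw$ be a string of length divisible by $2\ell$, and let $\mathsf a$ consist of $2\ell$ good triples. Then $\mathsf a\sw^k\mathsf a$ is a word, so $\lambda(\mathsf a^2\sw^k)\in\GG$. Apply Lemma \ref{LmPer}(b) with a smaller $\eps$, for which all triples of $\sw$ are good. It gives
\[
\lambda(\mathsf a^2\sw^{2k+1})-\lambda(\mathsf a^2\sw^{2k})=\lambda(\sw^{k+1})-\lambda(\sw^k)+o(1)=\lambda(\sw)+o(1).
\]
Thus $\lambda(\sw)\in\GG$. Taking powers, $2\ell\lambda(\sw)\in\GG$ for every string $\sw$. So the environment is arithmetic if $\GG$ is discrete.
\end{proof}

Put $\hat r(\alpha)=\lim_n(\hE e^{\alpha V_n})^{1/n}$.

\begin{lemma}\label{LmMom}
If $\eps$ is small enough, then $\bE_xe^{\alpha V_n}\asymp\hat r(\alpha)^n$ for $0\le\alpha\le s$, and
\begin{equation}\label{H}
\hE Z_0^s\ln Z_0<\infty,\qquad\hat r(s)=1.
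\end{equation}
\end{lemma}
\begin{proof}
Let $f_n$ be the largest mean time spent in $B_0$ before hitting $L_{n+1}$, for a start in $L_n\subset B_0$. Then $f_n\le U_n(1+f_{n-1})$ with $f_{-1}=0$. By Lemma \ref{LmGreen}(a), $Z_0\le C\prod_{n<|B_0|}4U_n$. So $Z_0^s\ln Z_0\le C\prod_{n<|B_0|}F(g_n)$, where $F(g_n)=(4U_n)^s(1+\ln4U_n)$ is $\fp$-integrable.

If $|B_0|=2\ell k$, then each of $k-1$ disjoint groups of $2\ell$ layers contains a triple which is not good. Since $\Phi$ is bounded,
\[
\hE\big[Z_0^s\ln Z_0;\ |B_0|=2\ell k\big]\le C\Big(C_0\int_{\text{not good}}F\,d\fp\Big)^{k-1},
\]
where $C_0$ does not depend on $\eps$. The integral tends to $0$ with $\eps$. This proves the first part of \eqref{H}.

For $0\le\alpha\le s$ and $|\eta|<s\ln2$, put $E_n(\alpha,\eta)=\hE\exp(\alpha V_n+\eta\sum_{0\le k<n}|B_k|)$. The integrand is at most $C^n(Z_0\cdots Z_{n-1})^s$, so $E_n$ is finite and continuous. By \eqref{Dist} and Lemma \ref{LmGreen}(a), $E_{n+n'}\asymp E_nE_{n'}$ uniformly. Hence $E_n\asymp\hat r(\alpha,\eta)^n$ uniformly, and $\hat r(\alpha,\eta)$ is continuous.

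We claim that $\sum_ne^{\eta n}\bE\|A_{n-1}\cdots A_0\|^s$ converges if and only if $\hat r(s,\eta)<1$. Keeping only the event that $0$ and $n$ are cuts bounds the series below by $c\sum_{j\ge1}E_j(s,\eta)$. For the upper bound, note that a product of consecutive $A_n$ inside one letter $B$ has norm at most $C\fe(B)$, by its probabilistic meaning. Summing over the positions of the two ends within their letters bounds the series by $C+C(\hE Z_0^s)^2\sum_jE_j(s,\eta)$. The same estimate shows that each term is finite.

Since $r(s)=1$, we get $\hat r(s,\eta)<1$ for $\eta<0$ and $\hat r(s,\eta)\ge1$ for $\eta>0$. So $\hat r(s)=\hat r(s,0)=1$.
\end{proof}

From now on, (M) is used only through \eqref{H}.

\begin{lemma}\label{LmRPF}
(a) $\hat r(\alpha)<1$ for $0<\alpha<s$.

(b) There is $\fh>0$ with $\bE_x[e^{sV_1}\fh(x_1)]=\fh(x)$ and $\fh(x)\le e^{Cd(x,x')}\fh(x')$.

(c) If $f\ge0$ is a function of $(B_k)_{k\ge n}$, then $\bE_xf=e^{O(\theta^n)}\hE f$.
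\end{lemma}
\begin{proof}
(a) By transience and \eqref{Key}, $w_0<\infty$, so $V_n\to-\infty$ almost surely. As $\hE e^{sV_n}$ is bounded, uniform integrability gives $\hE e^{\alpha V_n}\to0$.

(b), (c) Let $d_0(x,x')=\theta_*^q$, where $q$ is the number of common last letters. Then $d\le d_0\le1$. Let $\mathcal C_b$ be the cone of positive $f$ with $f(x)\le e^{bd_0(x,x')}f(x')$. By \eqref{Dist} and Lemma \ref{LmCont}(b), the operator $\mathcal L_\alpha f(x)=\bE_x[e^{\alpha V_1}f(x_1)]$ maps $\mathcal C_b$ into $\mathcal C_{\theta_*b+C}$. For large $b$ this cone has finite diameter in $\mathcal C_b$ (see \cite{Li}), so Birkhoff's theorem applies.

For $\alpha=s$, the normalized functions $\mathcal L_s^n1=\bE_xe^{sV_n}$ converge to an eigenfunction with eigenvalue $\hat r(s)=1$. They all satisfy the inequality in (b), by \eqref{Dist} and Lemma \ref{LmCont}(b). For $\alpha=0$, we have $\mathcal L_01=1$, and $\bE_xf$ is $\mathcal L_0^n$ applied to an element of $\mathcal C_b$. This gives (c).
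\end{proof}

The following lemma is proved in Section \ref{ScTail}.

\begin{lemma}\label{LmTail}
The group $\GG$ is $\R$ or $h\Z$ with $h>0$. Moreover:

(a) $\bP_x(w_0>t)\asymp t^{-s}$, uniformly in $x$ and $t\ge1$.

(b) For every past $x$ and every bounded continuous $f$ vanishing near $0$, the quantity $t^s\bE_xf(w_0/t)$ converges as $t\to\infty$ with $\ln t\in\GG$.
\end{lemma}

Let $\xi_k$ be the total time spent in $B_k$. For $k<i$ put
\[
\rho_k=\sum_y\pi_k(y)G(y,B_k),\quad Y_k=\sup_yG(y,B_k),\quad Y_{k,i}=\sup_yG_i(y,B_k),\quad\beta_{k,i}=H_i(B_k).
\]
Then $\rho_k\le Y_k$ and $Y_{k,i}\le Y_k$. The variables $Y_{k,i}$ and $\beta_{k,i}$ depend only on the letters left of $B_i$. Lemmas \ref{LmLoss} and \ref{LmGreen} give
\begin{gather}
G(y,B_k)=\rho_ke^{O(\theta^{k-j})}\quad\text{for }y\in B_j,\ j<k,\label{Start}\\
Y_k\le Y_{k,i}+C\beta_{k,i}w_i,\qquad Y_k\le C\fe(B_k)w_{k+1},\qquad\beta_{k,i}\le CZ_ke^{V_i-V_{k+1}},\label{YRec}
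\end{gather}
and $Y_{k,i}\le C^{i-k}Z_k\cdots Z_{i-1}$. Hence, for all $t>0$, $k\ge0$ and $0<\alpha\le s$,
\begin{equation}\label{Basic}
\bP_x(Y_k>t)\le Ct^{-s},\qquad\hE\beta_{k,i}^\alpha\le C\hat r(\alpha)^{i-k},\qquad\hE Y_{k,i}^s<\infty .
\end{equation}

\section{Main results}\label{ScMain}
Under $\bP$ we number the letters so that $B_0$ begins at the first positive cut. Put
\[
a_N=\begin{cases}N^{1/s},&s<2,\\ \sqrt{N\ln N},&s=2,\end{cases}\qquad
K=\lfloor\ln N\rfloor^3,\quad K'=\lfloor\ln N\rfloor^2,\quad u_N=e^{\sqrt{\ln N}},
\]
and $n_N=\lfloor N/\bar\ell\rfloor$, where $\bar\ell=\hE|B_0|$. Divide the indices $0\le k<n_N$ into alternating gaps of length $3K'$ and blocks $I_1,\dots,I_M$ of length $K$, beginning with a gap. Let $\cR$ be the set of indices outside the blocks. Thus $MK\sim N/\bar\ell$ and $|\cR|=O(N/\ln N)$.

The \emph{mass} of the block $I_j=[a,b)$ is $S_j=\sum_{k\in I_j}\rho_k$. Its local version $\tS_j$ is obtained by replacing $G$ by $G_{b+K'}$ and the letters left of $B_{a-K'}$ by a fixed past.

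\begin{definition}
The block $I_j$ is a \emph{trap} if $\tS_j>u_N$. We put $\Theta_j=\tS_j/a_N$ for traps and $\Theta_j=0$ otherwise. We write $\vartheta_N$ for the law of $\Theta_1$ under $\hP$.
\end{definition}

\begin{theorem}\label{ThTraps}
Assume \textup{(G), (E), (M)}.

(a) The law of $(\Theta_1,\dots,\Theta_M)$ under $\bP$ is within $o(1)$ of $\vartheta_N^{\otimes M}$ in total variation. For large $N$ and all $t>0$, $M\vartheta_N(t,\infty)\le Ct^{-s}$.

(b) Let $s<2$. There are $h>0$ and a non-zero Radon measure $\mu$ on $(0,\infty)$, with $\mu(e^h\,\cdot)=e^{-sh}\mu$, such that
\[
M\vartheta_N-\mu_N\to0\ \text{ vaguely on }(0,\infty),\qquad\text{where }\mu_N=N\mu(N^{1/s}\,\cdot).
\]
Along any sequence on which $\ln N$ converges modulo $sh$, the measures $\mu_N$ have a limit $\mu_*$, and $\{(j/M,\Theta_j):\Theta_j>0\}$ converges to the Poisson process on $[0,1]\times(0,\infty)$ with intensity $\mathrm{Leb}\times\mu_*$. If the environment is not arithmetic, then $\mu_N(da)=ca^{-1-s}da$ for all $N$, and the whole sequence converges.

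(c) Let $s=2$. There is $\sigma>0$ such that $\max_j\Theta_j\to0$ and $\sum_j\Theta_j^2\to\sigma^2$ in probability, and $\sum_j\Theta_j-M\int a\,\vartheta_N(da)$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{theorem}

Let $k_s(a)$ be $0$ if $s<1$, $a\wedge1$ if $s=1$, and $a$ if $s>1$. Put $m_N=M\int k_s\,d\vartheta_N$.

\begin{theorem}\label{ThMain}
Assume \textup{(G), (E), (M)}. For each $N$ there are, on an extension of the probability space, i.i.d.\ mean one exponential variables $\Gamma_1,\dots,\Gamma_M$, independent of $\omega$, such that
\begin{align}
\frac{T_N-\EXP_\omega T_N}{a_N}&=\sum_j\Theta_j(\Gamma_j-1)+\oP(1),\label{Main1}\\
\frac{\EXP_\omega T_N-d_N}{a_N}&=\sum_j\Theta_j-m_N+\oP(1).\label{Main2}
\end{align}
Here $d_N$ is non-random: $d_N=0$ if $s<1$, $d_N\sim cN\ln N$ if $s=1$, and $d_N=N\hE\rho_0/\bar\ell$ if $s>1$.
\end{theorem}

In \cite{DG2} the traps are truncated at a level $\delta$, and the remainder is small only as $\delta\to0$. That form of the statement follows from ours, up to terms $\oP(1)$, by the tail bound in Theorem \ref{ThTraps}(a).

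\begin{theorem}\label{ThAnn}
Assume \textup{(G), (E), (M)}.

(a) If $s<2$ and the environment is not arithmetic, then $(T_N-d_N)/a_N$ converges under $\mathrm P$ to a non-degenerate stable law of index $s$.

(b) If $s<2$, then without any arithmetic assumption it converges along every sequence as in Theorem \ref{ThTraps}(b). The limit is semistable, and its L\'evy measure is the image of $\mu_*(da)\,e^{-b}db$ under $(a,b)\mapsto ab$.

(c) If $s=2$, then it converges under $\mathrm P$ to $\mathcal N(0,2\sigma^2)$. The quenched law of $(T_N-\EXP_\omega T_N)/a_N$ converges in $\bP$-probability to $\mathcal N(0,\sigma^2)$.
\end{theorem}

Section \ref{SSArith} shows that subsequences cannot be avoided in (b).

\section{Properties of traps and proof of Theorem \ref{ThTraps}}\label{ScTraps}
Suppose the first positive cut is at $p$. After a shift by $p$, the environment has law $\hP$ conditioned on $\{|B_{-1}|\ge p\}$, and the walk starts at a fixed site $o$ left of $B_0$. Such conditioning preserves convergence in probability. We therefore work under $\hP$, with a fixed starting site $o$ left of $B_0$.

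\subsection{Auxiliary lemmas}
For $u\ge2$ put $\chi(u)=u^{2-s}$ if $s<2$, and $\chi(u)=\ln u$ if $s=2$. Then
\begin{equation}\label{Chi}
\hE(Y_0\wedge u)^2\le C\chi(u),\qquad N\chi(N^{1/s})\asymp a_N^2,\qquad N\chi(u_N)=o(a_N^2).
\end{equation}
Fix $\alpha=1$ if $s>1$, and $\alpha=s/2$ otherwise. We shall use Kac's formula for the time $\xi(F)$ spent in a set $F$:
\begin{equation}\label{Kac}
\EXP_\omega\big[\xi(F)(\xi(F)+1)\cdots(\xi(F)+n-1)\big]=n!\sum_{z_1,\dots,z_n\in F}G(o,z_1)G(z_1,z_2)\cdots G(z_{n-1},z_n).
\end{equation}
In particular $\EXP_\omega\xi(F)^2\le2\sup_yG(y,F)^2$.

\begin{lemma}\label{LmPair}
For $0\le k\le l$ and $u\ge2$:

(a) $\hP(Y_k>u,\,Y_l>u)\le C(u^{-2s}+\theta^{l-k}u^{-s})$;

(b) $\hE\big[|\Cov_\omega(\xi_k,\xi_l)|;\ Y_k\le u,\ Y_l\le u\big]\le C\theta^{l-k}\chi(u)$;

(c) $\Cov_{\hP}(\rho_k\wedge u,\rho_l\wedge u)\le C\theta^{l-k}\chi(u)$.
\end{lemma}
\begin{proof}
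For $l-k<4$ the claims follow from \eqref{Basic}, \eqref{Chi}, \eqref{Kac} and the Cauchy--Schwarz inequality. Let $l-k\ge4$.

(a) By \eqref{YRec}, $Y_k>u$ implies $Y_{k,l}>u/2$ or $C\beta_{k,l}w_l>u$. Condition on the letters left of $B_l$. The first case contributes at most $Cu^{-2s}$. The second contributes at most
\[
Cu^{-\alpha}\,\hE\beta_{k,l}^\alpha\,\sup_x\bE_x[w_0^\alpha;Y_0>u]\le C\theta^{l-k}u^{-s},
\]
because $\alpha<s$ and $w_0\vee Y_0$ has tail $O(t^{-s})$.

For (b) and (c), note that $a\wedge u\le u^{1-\alpha}a^\alpha$. The same conditioning gives, for $k<i\le l$,
\begin{equation}\label{Cross}
\hE\big[(\beta_{k,i}w_i\wedge u)(Y_l\wedge u)\big]\le u^{1-\alpha}\,\hE\beta_{k,i}^\alpha\,\sup_x\bE_x[w_0^\alpha(Y_{l-i}\wedge u)]\le C\theta^{i-k}\chi(u).
\end{equation}

(b) By the Markov property,
\[
\Cov_\omega(\xi_k,\xi_l)=\sum_{y\in B_k}G(o,y)\big[G(y,B_l)-G(o,B_l)\big]+\sum_{z\in B_l}G(o,z)G(z,B_k).
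\]
The first sum is $O(\theta^{l-k}Y_kY_l)$ by \eqref{Start}. The second is at most $Y_l\,(Y_k\wedge C\beta_{k,l}w_l)$ by Lemma \ref{LmGreen}(b). Apply \eqref{Chi} and \eqref{Cross}.

(c) Let $i=\lceil(k+l)/2\rceil$ and $q=\lfloor(l-i)/2\rfloor$. Write $\rho_k\wedge u=\rho'+\rho''$, where $\rho'=u\wedge\sum_y\pi_k(y)G_i(y,B_k)$. Then $0\le\rho''\le C(\beta_{k,i}w_i\wedge u)$, so \eqref{Cross} bounds the contribution of $\rho''$. The variable $\rho'$ depends only on the letters left of $B_i$. By Lemma \ref{LmCont}(a), $\rho_l$ is within a factor $e^{O(\theta^q)}$ of a function of $(B_j)_{j\ge l-q}$. So Lemma \ref{LmRPF}(c) bounds the contribution of $\rho'$ by $C\theta^q(\hE[Y_0\wedge u])^2$.
\end{proof}

Let $I$ be an interval of $K$ indices, $S=\sum_{k\in I}\rho_k$ and $\xi(I)=\sum_{k\in I}\xi_k$. Let $\Delta$ be the $L^2$ Wasserstein distance between the quenched law of $\xi(I)$ and the exponential law with mean $S$, for a walk starting left of these letters.

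\begin{lemma}\label{LmBlock}
There is a non-zero measure $\nu$ on $(0,\infty)$, with $\nu(e^v\,\cdot)=e^{-sv}\nu$ for $v\in\GG$, such that the following hold whenever $K,t\to\infty$ and $\ln K=o(\ln t)$.

(a) $\hP(S>t)\le CKt^{-s}$. For every bounded Lipschitz $f$ vanishing near $0$,
\[
\hE f(S/t)=K\int f(a/t)\,\nu(da)+o(Kt^{-s}).
\]

(b) $\hP(\Delta>t)=o(Kt^{-s})$, uniformly in the starting site.
\end{lemma}
\begin{proof}
The \emph{weight} of a quantity is the upper limit of its absolute value multiplied by $t^s/K$. The weight of an event is that of its probability.

\emph{Step 1: small terms.} For $0<\eta\le\delta/8$ consider the event
\begin{equation}\label{Small}
\sum_{k\in I}Y_k1_{\{Y_k\le\eta t\}}>\delta t .
\end{equation}
Put $t_i=2^{-i}\eta t$ and $q_i=2^{i/2}\delta/(4\eta)\ge2$. Then $\sum_{i\ge0}q_it_i<\delta t$. So on \eqref{Small} there is an $i$ such that more than $q_i$ of the $Y_k$ lie in $(t_{i+1},t_i]$. This forces $q_i<K$, and two of these indices are at distance at least $q_i-1$. By Lemma \ref{LmPair}(a), the probability of \eqref{Small} is at most
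\[
C\sum_{i:\,q_i<K}\big(K^2t_i^{-2s}+K\theta^{q_i}t_i^{-s}\big).
\]
The first terms add up to $O(K^{2+4s}t^{-2s})$. So the weight of \eqref{Small} is at most $C\sum_i\theta^{q_i}(2^i/\eta)^s$, which tends to $0$ with $\eta$. The same proof applies with $\rho_k$ in place of $Y_k$. Taking $\delta=1$, $\eta=1/8$ and using \eqref{Basic} gives the bound on $\hP(S>t)$.

\emph{Step 2: a fixed number of letters.} Let $F$ be bounded and Lipschitz on $\R^n$ and vanish near $0$. Put $\rho=(\rho_1,\dots,\rho_n)$. We claim that $t^s\hE F(\rho/t)$ converges as $t\to\infty$ with $\ln t\in\GG$.

Fix $i>n$ and put $\beta=(\beta_{k,i})_{1\le k\le n}$. By \eqref{Key},
\[
\rho_k=O(Y_{k,i})+\beta_{k,i}w_ie^{O(\theta^{i-n})}.
\]
By \eqref{Basic}, $\hP(Y_{k,i}>\delta t)=o(t^{-s})$ for each $\delta>0$. Outside these events,
\[
|F(\rho/t)-F(\beta w_i/t)|\le C\min\big(1,\delta+\theta^{i-n}|\rho|/t\big)1_{\{|\rho|>ct\}}.
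\]
Hence $\limsup_tt^s\hE|F(\rho/t)-F(\beta w_i/t)|$ tends to $0$ as $i\to\infty$.

Given the letters left of $B_i$, the conditional expectation of $t^sF(\beta w_i/t)$ converges by Lemma \ref{LmTail}(b). It is dominated by the integrable variable $C|\beta|^s$. The claim follows.

\emph{Step 3: proof of (a).} For $J\subset I$ put $S_J^\eta=\sum_{k\in J}\psi_\eta(\rho_k/t)$, where $\psi_\eta(a)=\min(a,2(a-\eta)_+)$. By Step 1 and the bound on the tail of $S$, the weight of $\hE|f(S/t)-f(S_I^\eta)|$ tends to $0$ with $\eta$.

Divide $I$ into intervals $J$ of a fixed length $n$ and one shorter interval. Then $|f(S_I^\eta)-\sum_Jf(S_J^\eta)|$ is at most $3\|f\|_\infty$ times the number of pairs $k,l$ in different intervals with $\rho_k,\rho_l>\eta t$. By Lemma \ref{LmPair}(a), the expectation of this number has weight at most $C_\eta/n$. Therefore
\[
\limsup\Big|\frac{t^s}K\hE f(S/t)-\frac{t^s}n\hE f(S_{[1,n]}^\eta)\Big|
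\]
tends to $0$ as $n\to\infty$ and then $\eta\to0$. By Step 2, $t^sK^{-1}\hE f(S/t)$ has a limit along $\ln t\in\GG$, and the limit does not depend on how $K$ grows.

By the tail bound, this limit is $\nu(f)$ for a measure $\nu$. Replacing $t$ by $te^v$ gives the scaling relation. If $\GG=h\Z$, write a general $t$ as $be^{hj}$ with $1\le b<e^h$. The convergence is uniform over the family $f(\cdot/b)$, which gives (a) for all $t$.

To see that $\nu\ne0$, note that $\rho_k\ge w_{k+1}/C$ by \eqref{Key}. So $\hP(\rho_k>t)\ge ct^{-s}$. Apply Bonferroni's inequality to these events for $k\in I\cap n\Z$. For a large fixed $n$, Lemma \ref{LmPair}(a) shows that $\hP(S>t)\ge cKt^{-s}/n$.

\emph{Step 4: proof of (b).} Choose successively a large $b$, a small $\delta$, a small $\eta$, and large $q,q'$ with $\theta^{q'}b\le\delta$. By Step 1, Lemma \ref{LmPair}(a) and \eqref{Basic}, the following hold outside an event of arbitrarily small weight:
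\begin{itemize}
\item $S\le bt$;
\item there is an interval $J\subset I$ of length $q$ with $\sum_{k\in I\setminus J}Y_k\le\delta t$;
\item $Y_{k,i}\le\delta t/q$ whenever $k\in I$ and $k<i\le k+q+q'$.
\end{itemize}
Let $F=\bigcup_{k\in J}B_k$ and $S_J=\sum_{k\in J}\rho_k$. Then $S-S_J\le\delta t$, and $\xi(I)-\xi(F)$ has quenched $L^2$ norm at most $\sqrt2\,\delta t$.

Apply \eqref{Key} with $i=\max J+q'$. Since $S_J=\lim_{y\to-\infty}G(y,F)$, it gives $G(y,F)=S_J+O(\delta t)$ for every $y$ in or left of $F$. By \eqref{Kac}, for each $n$ the difference between $\EXP_\omega(\xi(F)/t)^n$ and $n!(S_J/t)^n$ tends to $0$ uniformly as $\delta\to0$ and $t\to\infty$.

The ratio $S_J/t$ stays in the compact set $[0,b]$. Convergence of all moments to those of an exponential law, or of the point mass at $0$, implies Wasserstein convergence. Hence $\Delta\le t$ once $\delta$ is small in terms of $b$ and $t$ is large.
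\end{proof}

\subsection{Proof of Theorem \ref{ThTraps}}
Let $I_j=[a,b)$ and $i=b+K'$. By Lemmas \ref{LmGreen}(b) and \ref{LmCont}(a), $\tS_j\le CS_j$ and
\begin{equation}\label{Local}
|S_j-\tS_j|\le\epsilon_j:=C\sum_{k\in I_j}\big(\theta^{K'}Y_k+\beta_{k,i}w_i\big),\qquad\hE\epsilon_j^\alpha\le CK\theta^{K'}.
\end{equation}
The last bound is smaller than any power of $1/N$. So the tail bound of Lemma \ref{LmBlock}(a) holds for $\tS_j$ when $t\ge u_N$. The asymptotic formula holds for $\tS_j$ uniformly in $u_N\le t\le N^{2/s}$.

(a) The $\tS_j$ depend on intervals of letters which are at distance at least $K'$ from each other and from $B_{-1}$. By Lemma \ref{LmRPF}(c), their joint law given $(B_k)_{k<0}$ is within $O(M\theta^{K'})$ of the product of their laws under $\hP$. This proves (a).

(b) Take $\mu=\nu/\bar\ell$, a positive $h\in\GG$, and $t=N^{1/s}$ in Lemma \ref{LmBlock}(a). This gives the vague convergence. The measure $\mu_N$ depends continuously on $\ln N$ modulo $sh$, so (a) and the Poisson limit theorem give the convergence of the point process. In the non-arithmetic case $\GG=\R$ by Lemma \ref{LmGroup}, and the scaling relation makes $\mu$ a power law.

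(c) Let $\psi(v)=(1-|v|/h)_+$ and $f(a)=a^s\psi(\ln a)$. Then $a^s=\sum_{i\in\Z}e^{shi}f(ae^{-hi})$, and $\nu(f)>0$. Apply Lemma \ref{LmBlock}(a) with $t=e^{hi}$ and sum over $i$. For $t_N\le N$ with $\ln t_N\asymp\ln N$, we get
\begin{equation}\label{Trunc}
\hE\big[\tS_1^s;\ u_N<\tS_1\le t_N\big]\sim K\,\nu(f)\,h^{-1}\ln t_N .
\end{equation}
Take $s=2$ and $t_N=\sqrt N(\ln N)^{1/4}=o(a_N)$. The tail bound gives
\[
M\hP(\tS_1>t_N)\to0,\quad M\hE[\tS_1;\tS_1>t_N]=o(a_N),\quad M\big(\hE[\tS_1;\tS_1>u_N]\big)^2=o(a_N^2).
\]
So we may truncate the $\Theta_j$ at $t_N/a_N\to0$ and, by (a), treat them as independent. By \eqref{Trunc}, the sum of their second moments and the sum of their variances both tend to $\sigma^2=\nu(f)/(2h\bar\ell)$. Chebyshev's inequality and Lindeberg's theorem give (c).\qed

\section{Proofs of Theorems \ref{ThMain} and \ref{ThAnn}}\label{ScProof}
\subsection{Proof of Theorem \ref{ThMain}}
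\emph{Step 1: from layers to letters.} By \eqref{H} and Lemma \ref{LmRPF}(c), $\sum_{0\le k<n}|B_k|$ has variance $O(n)$. So the box ends in a letter whose index is within $b\sqrt N$ of $n_N$, with probability close to $1$ if $b$ is large.

The sum of the $Y_k$ over these indices is $\oP(a_N)$. Indeed, its mean is $O(\sqrt N)$ if $s>1$, and its moment of order $3s/4$ is $O(\sqrt N)$ if $s\le1$. The part of the box left of $B_0$ does not depend on $N$. Finally, $\sum_{k\ge0}|G(o,B_k)-\rho_k|<\infty$ almost surely, by \eqref{Start}. Hence
\[
T_N=\sum_{0\le k<n_N}\xi_k+\oP(a_N),\qquad\EXP_\omega T_N=\sum_{0\le k<n_N}\EXP_\omega\xi_k+\oP(a_N)=\sum_{0\le k<n_N}\rho_k+\oP(a_N).
\]

\emph{Step 2: the gaps.} Since $|\cR|=o(N)$, with probability tending to one we have $Y_k\le N^{1/s}$ for all $k\in\cR$. Also $|\cR|\chi(N^{1/s})=o(a_N^2)$. Parts (b) and (c) of Lemma \ref{LmPair} give
\[
\sum_{k\in\cR}(\xi_k-\EXP_\omega\xi_k)=\oP(a_N),\qquad\sum_{k\in\cR}\rho_k=|\cR|\,\hE[\rho_0\wedge N^{1/s}]+\oP(a_N).
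\]

\emph{Step 3: the quenched mean.} The variable $S_1\wedge u_N$ is a $1$-Lipschitz function of $\sum_{k\in I_1}(\rho_k\wedge u_N)$. So its variance is at most $CK\chi(u_N)$, by Lemma \ref{LmPair}(c). By \eqref{Local} and the tail bound, the same estimate holds for
\[
\tS_11_{\{\tS_1\le u_N\}}=\tS_1\wedge u_N-u_N1_{\{\tS_1>u_N\}}.
\]
The $\tS_j$ are independent up to $o(1)$ in total variation. Using \eqref{Chi} and \eqref{Local} we get $\EXP_\omega T_N=b_N+a_N\sum_j\Theta_j+\oP(a_N)$, where
\[
b_N=|\cR|\,\hE[\rho_0\wedge N^{1/s}]+M\hE[\tS_1;\tS_1\le u_N].
\]
If $s<1$, then $b_N=o(a_N)$. If $s>1$, then $b_N+a_Nm_N=n_N\hE\rho_0+o(a_N)$, by \eqref{Basic} and \eqref{Local}. If $s=1$, put $d_N=b_N+Nm_N$. Here $b_N=O(N\sqrt{\ln N})$, and $Nm_N\sim cN\ln N$ by the computation leading to \eqref{Trunc}. This proves \eqref{Main2}.

\emph{Step 4: quenched independence of the blocks.} For $I_j=[a,b)$, let $\xi_j'$ be the part of $\xi(I_j)$ accumulated before $\tau_{b+K'}$. By Lemma \ref{LmGreen}(b) and Markov's inequality, $\Prob_\omega(\xi'_j\ne\xi(I_j))\le C\epsilon_j$.

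The path up to $\tau_{b+K'}$ determines $\xi_1',\dots,\xi_j'$. By Lemma \ref{LmLoss}(a), conditioning on it changes the law of the entrance point to the next block by $O(\theta^{K'})$. So the quenched law of $(\xi(I_j))_{j\le M}$ is within $C\sum_j(\epsilon_j+\theta^{K'})=\oP(1)$ of the product of its marginals, in total variation.

On an extension of the space we can therefore find variables $\hat\xi_j$ with the quenched laws of the $\xi(I_j)$, independent given $\omega$, such that $\mathrm P(\hat\xi_j=\xi(I_j)\text{ for all }j)\to1$. Couple each $\hat\xi_j$ monotonically with a mean one exponential variable $\Gamma_j$, independently over $j$. Given $\omega$, the $\Gamma_j$ are i.i.d.\ with a fixed law, so they are independent of $\omega$. The monotone coupling attains the Wasserstein distance.

\emph{Step 5: the error.} Put
\[
e_j=\hat\xi_j-\EXP_\omega\hat\xi_j-a_N\Theta_j(\Gamma_j-1),\qquad\delta_j^2=\EXP_\omega e_j^2 .
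\]
Given $\omega$, the $e_j$ are independent and centred. So it suffices to prove that $\sum_j\delta_j^2=\oP(a_N^2)$.

Let $\Delta_j$ be the distance $\Delta$ for the block $I_j$. Then $\delta_j\le\Delta_j+\epsilon_j+u_N$. By Lemma \ref{LmBlock}(b),
\begin{equation}\label{Delta}
\hP(\delta_j>t)=o(Kt^{-s})\quad\text{uniformly in $j$ and in }3u_N\le t\le N^{1/s}.
\end{equation}
If $I_j$ is not a trap, then $\delta_j^2=\Var_\omega\xi(I_j)$. The event that $I_j$ is a trap or that $Y_k>u_N$ for some $k\in I_j$ has probability $O(Ku_N^{-s})$. So Lemma \ref{LmPair}(b) gives $\hE(\delta_j\wedge3u_N)^2\le CK\chi(u_N)$. Adding the integral of \eqref{Delta} and using \eqref{Chi},
\[
\sum_j\hE(\delta_j\wedge N^{1/s})^2\le CN\chi(u_N)+o\big(N\chi(N^{1/s})\big)=o(a_N^2).
\]
By \eqref{Delta}, $\hP(\max_j\delta_j>N^{1/s})\to0$. This proves \eqref{Main1}.\qed

\subsection{Proof of Theorem \ref{ThAnn}}
By Theorem \ref{ThMain}, $(T_N-d_N)/a_N=\sum_j\Theta_j\Gamma_j-m_N+\oP(1)$. For $s<2$, Theorem \ref{ThTraps}(a) shows that its characteristic function is
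\[
\exp\Big(M\int\Big(\frac1{1-ita}-1-itk_s(a)\Big)\vartheta_N(da)\Big)+o(1).
\]
The tail bound controls the integral near $0$ and near $\infty$. So vague convergence lets us replace $M\vartheta_N$ by $\mu_*$, which gives (a) and (b).

For $s=2$, Theorem \ref{ThTraps}(c) and Lindeberg's theorem show that the quenched law of $\sum_j\Theta_j(\Gamma_j-1)$ tends to $\mathcal N(0,\sigma^2)$ in probability. This sum is therefore asymptotically independent of $\sum_j\Theta_j-m_N$, which is a function of $\omega$ and has the same limit law.\qed

\section{Tail asymptotics}\label{ScTail}
Define $\tP_x$ by giving $(B_0,\dots,B_{n-1})$ the density $e^{sV_n}\fh(x_n)/\fh(x)$ with respect to $\bP_x$. Under $\tP_x$ the sequence $(x_n)$ is again a Markov chain, and \eqref{Supp} remains true.

We have $\tE_xe^{-sV_n/2}\le C\hat r(s/2)^n$. So $V_n\to+\infty$ almost surely, and $\sum_n\tP_x(V_n\le1)\le C$. The strong Markov property gives
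\begin{equation}\label{RenB}
\sum_n\tP_x(v\le V_n\le v+1)\le C\quad\text{for all }x,v.
\end{equation}
For $v\ge0$ let $\sigma_v=\min\{n:V_n>v\}$. By \eqref{RenB} and \eqref{H}, uniformly in $x$ and $v$,
\begin{equation}\label{Over}
\tP_x(V_{\sigma_v}>v+b)\le C\sum_{i\ge0}\hE\big[Z_0^s;\ \ln(CZ_0)>b+i\big]\to0\quad\text{as }b\to\infty.
\end{equation}

\begin{proof}[Proof of Lemma \ref{LmTail}]
Since $V_n$ is unbounded, Lemma \ref{LmPer}(a) shows that $\GG\ne\{0\}$. We have $w_0\ge c\sup_ne^{V_n}$. By \eqref{Over},
\[
\bP_x(\sigma_v<\infty)\asymp\tE_xe^{-sV_{\sigma_v}}\ge ce^{-sv}.
\]
This gives the lower bound in (a).

Let $f$ be smooth, with $f(0)=0$ and $f'$ compactly supported in $(0,\infty)$. Put
\[
\phi(x,v)=\fh(x)^{-1}e^{-sv}\,\bE_x\big[f(e^vw_0)-f(e^v(w_0-c_0))\big].
\]
Since $c_0\le CZ_0$ and $w_0\le CZ_0w_1$, the difference in brackets is bounded in absolute value by $C(e^vZ_0\wedge1)1_{\{Ce^vZ_0w_1\ge1\}}$. Choose $\gamma\in(0,s)$ with $1+\gamma>s$. By Lemma \ref{LmRPF}(a), $\sup_x\bE_xw_0^\gamma<\infty$. Conditioning on $B_0$ and using Markov's inequality,
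\[
|\phi(x,v)|\le Ce^{-sv}\,\hE(e^vZ_0\wedge1)^{1+\gamma}.
\]
The suprema of the right side over the intervals $[i,i+1]$, $i\in\Z$, add up to at most $C\hE Z_0^s$. By \eqref{Dist} and Lemma \ref{LmCont}(b), $\phi$ is uniformly continuous. So Theorem \ref{ThRen} applies to $\phi$.

Now $e^{V_n}(w_n-c_n)=e^{V_{n+1}}w_{n+1}$, and this tends to $0$ almost surely under $\bP_x$. Telescoping gives
\[
t^s\bE_xf(w_0/t)=\fh(x)\sum_{n\ge0}\tE_x\phi(x_n,V_n-\ln t).
\]
The exchange of sum and expectation is justified by the bound above and \eqref{RenB}. By Theorem \ref{ThRen}, the right side is uniformly bounded and converges along $\ln t\in\GG$. Boundedness gives the upper bound in (a). That bound extends the convergence to all $f$ in (b), by approximation.
\end{proof}

\section{Extensions}\label{ScExt}
\subsection{Walks with bounded jumps}
Consider a walk on $\Z$, transient to the right, which jumps from $y$ to $y+k$ with probability $p_y(k)$, where $-a\le k\le b$ and $a,b\ge1$. The vectors $p_y$ are i.i.d. We assume that $p_y(k)>0$ almost surely for all $k$ in a fixed set $J\ni-a,b$ with $\gcd J=1$.

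Grouping $m=a+b$ consecutive sites into a layer gives a walk on a strip, and (E) holds with $\ell=2$. Indeed, in any interval of at least $m$ sites the jumps $-a,b$ connect all sites of a residue class modulo $\gcd(a,b)$, and the other jumps in $J$ connect the classes.

For a vector $p$ put
\[
F_p(z)=\frac{z^a\big(\sum_kp(k)z^k-1\big)}{p(b)(z-1)} .
\]
This is a monic polynomial of degree $a+b-1$ with $F_p(0)\ne0$. Its coefficients change sign once. So it has exactly one positive root $\varrho(p)$, and this root is simple.

\begin{theorem}\label{ThJumps}
Suppose that $\varrho(p_0)$ is not almost surely constant. The environment is arithmetic if and only if there are $h>0$ and a non-random polynomial $D$ such that, almost surely,
\[
\ln\varrho(p_0)\in h\Z\qquad\text{and}\qquad F_{p_0}(z)=(z-\varrho(p_0))D(z).
\]
\end{theorem}

Thus, under (M) and the hypothesis of the theorem, the stable limit law holds as soon as any other root of $F_{p_0}$ is random. The proof uses the fact that two companion matrices differ by a matrix of rank at most one, as in the theory of hypergeometric groups \cite{BH}. It also uses the fact that the Zariski closure of a semigroup of invertible matrices is a group \cite[Chapter 6]{BQ}.

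\begin{proof}
In this proof a string $\sw=(p_1,\dots,p_n)$ is a string of sites, and $\lambda(\sw)=\lambda(\sw^m)/m$. Let $\mathsf T$ be the shift on functions on $\Z$, and let $C_p$ be the companion matrix of $F_p$.

If $f$ is harmonic, then $\delta=(\mathsf T-1)f$ satisfies $(F_{p_y}(\mathsf T)\delta)(y-a)=0$ for all $y$. For the function $f$ of \eqref{Floquet} we have $\delta\ne0$ and $\mathsf T^n\delta=e^{\lambda(\sw)}\delta$. So $e^{\lambda(\sw)}$ is an eigenvalue of $C(\sw)=C_{p_n}\cdots C_{p_1}$. In particular $\lambda(p)=\ln\varrho(p)$.

\emph{Sufficiency.} The function $D(\mathsf T)\delta$ satisfies a first order recursion with multipliers $\varrho(p_y)$. If it is not zero, then $\lambda(\sw)=\sum_y\ln\varrho(p_y)\in h\Z$, as required.

Suppose it is zero, and put $\gamma=e^{\lambda(\sw)/n}$. By \eqref{Floquet}, $\sum_{0\le j<n}\gamma^{-j}\mathsf T^j\delta$ is a non-zero multiple of $y\mapsto\gamma^y$. Hence $D(\gamma)=0$. This is impossible, because $D$ has no positive root.

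\emph{Necessity.} Let $\mathcal P$ be the set of vectors in the support of the law of $p_0$ which are positive on $J$. By continuity there is $h>0$ with $\lambda(\sw)\in h\Z$ for all strings from $\mathcal P$. This gives the first condition.

Fix $p,p'\in\mathcal P$ with $\varrho'=\varrho(p')>\varrho=\varrho(p)$, and consider strings in $p,p'$ only. Any such string with at least $4m$ sites can be divided into layers of sizes between $m$ and $2m$, their number being divisible by $4$. For small $\eps$ it is then a word.

Let $\mathsf u=p^q$ with $q$ large. By Lemma \ref{LmPer}(b), $|\lambda(\sw\sw')-\lambda(\sw)-\lambda(\sw')|<h$ for all $\sw,\sw'$ ending with $\mathsf u$. Being in $h\Z$, this difference vanishes. So the matrices $E(\sw)=e^{-\lambda(\sw)}C(\sw)$, with $\sw$ ending with $\mathsf u$, form a semigroup. They satisfy the polynomial equation $\det(I-E)=0$. Hence so does every element of the group $\mathcal G$ which they generate.

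The element $E(\mathsf u)^{-1}E(p'\mathsf u)$ of $\mathcal G$ is a positive multiple of $C_{p'}$ and has eigenvalue $1$. It therefore equals $C_{p'}/\varrho'$. Likewise $C_p/\varrho\in\mathcal G$.

Put $t=\varrho'/\varrho>1$ and $\Sigma=C_{p'}C_p^{-1}$. Then $\Sigma/t\in\mathcal G$, so $t$ is an eigenvalue of $\Sigma$. As $\Sigma-I$ has rank one, $\Sigma=I+(t-1)v\xi$ for a column $v$ and a row $\xi$ with $\xi v=1$.

As $k\to\infty$, the elements $(C_p/\varrho)^n(\Sigma/t)^k$ of $\mathcal G$ tend to $\varrho^{-n}C_p^nv\xi$. This matrix must have eigenvalue $1$, so $\xi C_p^nv=\varrho^n$ for all $n$. Since $C_{p'}=C_p+(t-1)v\xi C_p$, we get for large $z$
\[
\frac{F_{p'}(z)}{F_p(z)}=1-(t-1)\,\xi C_p(z-C_p)^{-1}v=1-\frac{(t-1)\varrho}{z-\varrho}=\frac{z-\varrho'}{z-\varrho}.
\]
Thus $F_p/(z-\varrho(p))$ is the same for any two vectors with different values of $\varrho$. As $\varrho$ is not constant, it is the same on all of $\mathcal P$.
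\end{proof}

\subsection{Dirichlet environments}
Let the $p_y$ be i.i.d.\ Dirichlet vectors with parameters $\gamma_k\ge0$, $-a\le k\le b$. Assume that $\gamma_{-a},\gamma_b>0$ and $\gcd\{k:\gamma_k>0\}=1$. Give the edge $(y,y+k)$ the weight $\gamma_k$. Let $\kappa_0$ be the least total weight of the edges leaving a finite strongly connected set, as defined in \cite{Sl}, and let $\kappa_1=\sum_kk\gamma_k$.

Slonim \cite{Sl} proved that for $\kappa_1>0$ the walk is transient to the right and, for $\alpha>0$,
\begin{equation}\label{Slonim}
\bE\,G(0,0)^\alpha<\infty\iff\alpha<\min(\kappa_0,\kappa_1).
\end{equation}

\begin{theorem}\label{ThDir}
If $0<\kappa_1<\kappa_0$ and $\kappa_1\le2$, then the environment is not arithmetic, and the conclusions of Theorems \ref{ThTraps}--\ref{ThAnn} hold with $s=\kappa_1$.
\end{theorem}
\begin{proof}
The function $\ln\varrho$ is continuous and non-constant on the open simplex. So the environment is not arithmetic, by Theorem \ref{ThJumps}. It remains to verify \eqref{H}.

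Let $\bP'$ be the law obtained by slightly decreasing $\gamma_{-a}$. Then $\min(\kappa_0',\kappa_1')>\kappa_1$, and we choose $\kappa_1<\alpha_1<\alpha_2<\min(\kappa_0',\kappa_1')$. At each site the density of $\bP$ with respect to $\bP'$ is bounded.

Let $\mathcal E_n$ be the event that $0$ and $n$ are consecutive cuts. Then $\bP'(\mathcal E_n)\le\delta_\eps^{n/(2\ell)-1}$, where $\delta_\eps\to0$ with $\eps$. On $\mathcal E_n$, Lemma \ref{LmGreen}(a) gives $Z_0\le C2^n\sum_{z\in B_0}G(z,z)$. The variable $Z_01_{\mathcal E_n}$ depends on $n+2\ell$ layers. By H\"older's inequality and \eqref{Slonim} for $\bP'$,
\[
\bE[Z_0^{\alpha_1};\mathcal E_n]\le C_0^n\,\bE'[Z_0^{\alpha_1};\mathcal E_n]\le C\,C_1^n\,\bP'(\mathcal E_n)^{1-\alpha_1/\alpha_2},
\]
where $C_0,C_1$ do not depend on $\eps$. Hence $\hE Z_0^{\alpha_1}<\infty$ for small $\eps$. As in Lemma \ref{LmMom}, $\hat r$ is finite and continuous on $[0,\alpha_1]$.

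Let $0<\alpha\le\alpha_1$. If $\hat r(\alpha)<1$, then $\sup_x\bE_xw_0^\alpha<\infty$. By \eqref{YRec}, $\bE G(0,0)^\alpha\le\hE[|B_0|Y_0^\alpha]<\infty$. If $\hat r(\alpha)>1$, then $\hE w_0^\alpha=\infty$, and \eqref{Key} gives $\bE G(0,0)^\alpha=\infty$. By \eqref{Slonim} and continuity, $\hat r(\kappa_1)=1$.
\end{proof}

When $\kappa_0\le\kappa_1$, traps of bounded size are no longer negligible. We prove nothing in that case.

\subsection{The arithmetic case}\label{SSArith}
Two examples with $s=1/2$ show that an arithmetic environment may or may not have a stable limit. The same phenomenon was found for perpetuities by Kevei \cite{Ke2}. We do not have a general criterion separating the two cases.

\smallskip\noindent\textbf{An example with no limit law.}
Take the simple walk with i.i.d.\ $A_n\in\{b,1/b\}$ and $\bP(A_0=b)=1/(1+\sqrt b)$. For small $\eps$ every letter has four sites, and $\GG=h\Z$ with $h=2\ln b$. Put $z=\frac12+2\pi i/\ln b$, so that $\bE A_0^z=1$.

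For a measure with the scaling property of $\nu$, put $\hat\nu=\int_{[1,e^h)}a^z\,\nu(da)$. This number vanishes for a power law, and it is continuous under vague convergence of such measures. Let $\cW=1+A_1+A_1A_2+\cdots$, and let $\cW_n$ be the sum of its first $n$ terms. Put $\Xi=\bE[\cW^z-(\cW-1)^z]$. We shall use the bound $|a^z-a'^z|\le2|z|\,|a-a'|^{1/2}$.

Here $w_0$ has the law of $\cW-1$. Let $\nu_0$ be its limit measure from Lemma \ref{LmTail}(b). As $\epsilon\downarrow0$, we have $\epsilon\,\bE\cW^{z-\epsilon}\to\hat\nu_0/h$, while $(1-\bE A_0^{z-\epsilon})\,\bE\cW^{z-\epsilon}\to\Xi$. So $\hat\nu_0=c\,\Xi$ with $c>0$.

Up to a term bounded in terms of $n$, the mass of $n$ sites is $\beta_n\cW'$. Here $\cW'$ is a copy of $\cW$ independent of $\beta_n$, and $\beta_n$ has the law of $2\cW_n-1+A_1\cdots A_n$. Letting $t\to\infty$ before $K\to\infty$ in Lemma \ref{LmBlock}(a) gives $\hat\nu=\lim_n4n^{-1}\hat\nu_0\,\bE\beta_n^z$. Now $\bE\beta_n^z=2^z\bE\cW_n^z+O(1)$, and
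\[
\bE\cW_{n+1}^z-\bE\cW_n^z=\bE[\cW_{n+1}^z-(\cW_{n+1}-1)^z]\to\Xi .
\]
So $\hat\nu$ is a non-zero multiple of $\Xi^2$.

As $b\to\infty$ we have $\bE A_0^{1/4}\to0$, so $\cW\to1$ in probability and $\Xi\to1$. Thus $\hat\mu\ne0$ for large $b$. The coefficient of the L\'evy measure built from $\mu_N$ in Theorem \ref{ThAnn}(b) is $N^{1-2z}\hat\mu\int_0^\infty a^ze^{-a}da$. The integral is a value of the Gamma function and is not zero. Hence different subsequences give different limits, and $T_N/N^2$ does not converge in law.

\smallskip\noindent\textbf{An arithmetic example with a stable limit.}
Let $\eta$ have the density
\[
\frac9{4\sqrt\pi}\Big(a^{-3/2}e^{-\frac9{4a}}-1_{\{a>8\}}(a-8)^{-3/2}e^{-\frac{81}{4(a-8)}}\Big),\qquad a>0 .
\]
It is non-negative because $\frac32\ln\frac a{a-8}\le\frac{12}{a-8}$. It is $O(a^{-5/2})$ at infinity, and its Laplace transform is $\frac32e^{-3\sqrt t}-\frac12e^{-8t-9\sqrt t}$.

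Let $(A,B)=(4,2)$ with probability $1/3$, and $(A,B)=(\frac14,\frac32+\eta)$ otherwise. Consider the nearest neighbour walk whose layers are i.i.d.\ pairs of sites. The ratio of the left to the right jump probability is $B-1$ at the first site and $A/(B-1)$ at the second. The walk is transient, (M) holds with $s=1/2$ since $U_0\le5(1+B)$, and all exponents $\lambda(\sw)$ lie in $(\ln4)\Z$.

Let $\mathcal S$ have Laplace transform $e^{-6\sqrt t}$. Comparing Laplace transforms shows that $\cW=2+\mathcal S$ solves $\cW\overset{d}{=}B+A\cW$. So the expected number of backward steps between two layers, which has the law of $\cW-1$, has tail $\sim ct^{-1/2}$.

Under $\bP_x$, the variable $w_0$ is a multiple of this number, with the first two layers conditioned to be good. Hence Lemma \ref{LmTail}(b) holds without the restriction $\ln t\in\GG$. The proofs above then go through with $\R$ in place of $\GG$, and $T_N/N^2$ converges to a stable law.

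\appendix
\section{A renewal theorem}
We use the notation of Section \ref{ScTail}.

\begin{theorem}\label{ThRen}
Let $\phi(x,v)$ be uniformly continuous with respect to $d(x,x')+|v-v'|$, and suppose that $\sum_{i\in\Z}\sup_{x,\ i\le v\le i+1}|\phi(x,v)|<\infty$. Then
\[
\cU(x,v)=\sum_{n\ge0}\tE_x\phi(x_n,v+V_n)
\]
is bounded, and for each $x$ it converges as $v\to-\infty$ with $v\in\GG$.
\end{theorem}
\begin{proof}
By \eqref{RenB}, $|\cU|$ is at most $C$ times the sum in the hypothesis. So we may assume that $\phi$ vanishes for large $|v|$. Then $\cU$ is uniformly continuous, by \eqref{RenB}, \eqref{Dist} and Lemmas \ref{LmCont}(b) and \ref{LmRPF}(b).

Fix $x$ and put $\cU_n(v)=\cU(x_n,v+V_n)$. The process
\[
\mathcal M_n=\cU_n(v)+\sum_{i<n}\phi(x_i,v+V_i)
\]
is the martingale of conditional expectations of $\sum_i\phi(x_i,v+V_i)$. By \eqref{RenB} and the Markov property, it is bounded in $L^2$ uniformly in $v$.

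\emph{Step 1: asymptotic invariance.} We show that
\begin{equation}\label{Inv}
\cU(x,v+g)-\cU(x,v)\to0\quad\text{as }v\to-\infty,\quad\text{locally uniformly in }g\in\GG.
\end{equation}
For non-negative variables $F_n(v)$ put
\[
\Av F=\limsup_{n_0\to\infty}\ \limsup_{v\to-\infty}\ \frac1{n_0}\sum_{n<n_0}\tE_xF_n(v).
\]
For fixed $n$, $\mathcal M_n-\cU_n(v)\to0$ in $L^1$ as $v\to-\infty$. Also $\sum_n\tE_x(\mathcal M_{n+q}-\mathcal M_n)^2\le Cq$. Hence $\Av|\cU_{n+q}-\cU_n|=0$ for every $q$.

For a word $W$ of $q$ letters put $\cU_n^W(v)=\cU(x_nW,v+V_n+V(x_n;W))$. Given $x_n$, the next $q$ letters are within $\eta$ of $W$ with probability at least some $p(\eta)>0$, by \eqref{Supp}. On that event $|\cU_{n+q}-\cU_n^W|\le\epsilon(\eta)$, where $\epsilon(\eta)\to0$ with $\eta$. Therefore
\[
|\cU_n^W-\cU_n|\le\epsilon(\eta)+p(\eta)^{-1}\,\tE_x\big[\,|\cU_{n+q}-\cU_n|\ \big|\ B_0,\dots,B_{n-1}\big].
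\]
So $\Av|\cU_n^W-\cU_n|=0$ for every word $W$.

By Lemma \ref{LmPer}(a), $V(x';W^{i+1})-V(x';W^i)=\lambda(W)+O(\theta_*^i)$ for every past $x'$. Also $d(x'W^{i+1},x'W^i)\le\theta_*^i$. So $\cU_n^{W^{i+1}}(v)-\cU_n^{W^i}(v+\lambda(W))\to0$ uniformly as $i\to\infty$. It follows that $\Av|\cU_n(v+\lambda(W))-\cU_n(v)|=0$.

For fixed $n$ we have $\tE_x\cU_n(v)=\cU(x,v)+o(1)$ as $v\to-\infty$. This proves \eqref{Inv} for $g=\lambda(W)$. By uniform continuity, the $g$ for which the limit is zero form a closed group, and the convergence is locally uniform.

\emph{Step 2: the Cauchy property.} Fix a large $q$ and a small $\eta$, and let $v'<v$ be in $\GG$. Let $\sigma$ be the first $n\ge\sigma_{v-v'}+q$ at which the last $q$ letters of $x_n$ are within $\eta$ of the last $q$ letters of $x$.

By \eqref{Supp}, $\sigma-\sigma_{v-v'}$ has a uniform geometric tail. The law of $V_1$ under $\tP_{x'}$ is tight uniformly in $x'$. Together with \eqref{Over}, this shows that
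\[
v'+V_\sigma-v\qquad\text{and}\qquad\max_{n\le\sigma}(v'+V_n)-v
\]
are tight, uniformly in $v'<v$. So, as $v\to-\infty$, the probability that $v'+V_n$ meets the support of $\phi$ before time $\sigma$ tends to $0$. Optional stopping and \eqref{RenB} give
\[
\cU(x,v')=\tE_x\,\cU(x_\sigma,v'+V_\sigma)+o(1),\quad\text{uniformly in }v'<v.
\]

We have $d(x_\sigma,x)\le\theta_*^q+\eta$. By Lemma \ref{LmPer}(a), $V_\sigma$ is within $C(\theta_*^q+\eta)$ of $\lambda(B_0\cdots B_{\sigma-1})\in\GG$. Hence $\cU(x_\sigma,v'+V_\sigma)$ is within $\epsilon(q,\eta)$ of $\cU(x,v+g)$, where $g\in\GG$ is tight and $\epsilon(q,\eta)\to0$ as $q\to\infty$ and $\eta\to0$. By \eqref{Inv},
\[
\limsup_{v\to-\infty}\ \sup_{v'<v}|\cU(x,v')-\cU(x,v)|\le\epsilon(q,\eta),
\]
where $v,v'$ run over $\GG$. As $q$ and $\eta$ are arbitrary, the limit exists.
\end{proof}

\end{document}
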